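\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\title{A Short Proof of the Maximality of the Trichotomous Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agents exchange indivisible objects without money, and each must end up with as many objects as she brought. Manjunath and Westkamp show that rankings of single objects suffice to find an allocation that is efficient and individually rational for all responsive preferences essentially only on the \emph{trichotomous} domain, where endowed objects lie in the top two tiers.

We give a short, self-contained proof of both halves of this result. Outside the trichotomous domain, a single fixed allocation improves, up to symmetry, on every individually rational one. Inside it, efficiency is certified by prices. We also determine the one degenerate case in which the original statement needs an exception.
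\end{abstract}

\section{Introduction}

When workers trade shifts, or members of a time bank trade hours, each participant gives up as many objects as she receives \citep{MW21,ACEE21}. Participants care about bundles, but a platform can usually ask them only to rank single objects. The platform would therefore like an allocation that is efficient and individually rational \emph{unambiguously}, that is, however the rankings extend to bundles.

\citet{MW25}, henceforth MW, identify the domains of rankings on which such allocations always exist. They do exist if endowed objects are confined to the top two tiers (their Proposition~2). Under a richness condition, this confinement is also necessary (their Theorem~1). We give a simpler proof of this characterization.

For necessity, MW use two economies, depending on whether the second tier may contain non-endowed objects. In each, they first work out what an efficient and individually rational allocation must look like, and then find a trade that improves on it. We use one economy and skip the first step. Individual rationality leaves two agents with one bad object each, and one of the two must receive the smaller share of three good objects. We give that agent two of the good objects and both bad ones. She may be better off because she has more good objects, and her rival may be better off because he has no bad one.

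For sufficiency, MW appeal to arguments in \citet{MW21}, and they also prove a criterion for efficiency by decomposing a minimal improvement into cycles. We instead write down prices at which every improvement would raise the total cost of the objects. The same prices replace the long inductive construction behind MW's gradual revelation mechanisms.

\paragraph{Relation to the literature.}
The model and the characterization are MW's. When endowed objects may lie in the second tier, our economy is essentially their second one. What we add is the fixed improving allocation, and the observation that a change of ownership makes the same economy cover the other case.

Unambiguous efficiency has been studied under other names by \citet{BEF03} and \citet{ABLLM19}, and for lotteries by \citet{HMA24}. Lemma~\ref{lem:counts} is standard in that literature. The graph in Lemma~\ref{lem:prices} is the one that \citet{ABLLM19} use for lexicographic utilities; see also \citet{BM01}. Reading prices off the order of trading cycles goes back to Gale's argument in \citet{SS74}, and \citet{McL02} gives a related linear certificate of ordinal efficiency. None of our proofs relies on a result from these papers.

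\paragraph{Organization.}
Section~\ref{sec:model} sets up the model, and Section~\ref{sec:main} proves the characterization. Section~\ref{sec:incentives}, which the characterization does not need, treats gradual revelation and gives a counterexample to MW's Theorem~4. The appendix deals with domains whose lowest tier may contain endowed objects.

\section{Model}\label{sec:model}

The agents are $I=\{1,\dots,n\}$. A finite set $O$ of objects is partitioned into non-empty endowments $\omega(i)$, $i\in I$. A \emph{bundle} for $i$ is a set of $|\omega(i)|$ objects, and an \emph{allocation} $\mu$ partitions $O$ into one bundle $\mu(i)$ for each agent.

Agent $i$ has a complete and transitive preference $R_i$ over her bundles, with strict part $P_i$. An allocation $\mu$ is \emph{individually rational} if $\mu(i)\mathrel{R_i}\omega(i)$ for all $i$. An allocation $\nu$ \emph{improves} on $\mu$ if $\nu(i)\mathrel{R_i}\mu(i)$ for all $i$, strictly for some $i$. If nothing improves on $\mu$, it is \emph{efficient}.

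\subsection{Responsive preferences and marginal mechanisms}

A \emph{marginal preference} is a weak order $\succsim_i$ on $O$. We represent it by integer scores $s_i(o)$, with better objects scoring higher. The preference $R_i$ is a \emph{responsive extension} of $\succsim_i$ if, for every bundle $Q$, every $o\in Q$ and every $p\notin Q$,
\[
Q\mathrel{R_i}(Q\setminus\{o\})\cup\{p\}\quad\Longleftrightarrow\quad o\succsim_i p.
\]
A \emph{marginal mechanism} selects an allocation for each profile of marginal preferences in its domain.

\subsection{Unambiguous Properties}

Given the marginal preferences, an allocation has a property \emph{unambiguously} if it has it for all responsive extensions. We abbreviate unambiguously efficient by UE and unambiguously individually rational by UIR. A domain admits a UE and UIR mechanism exactly when each of its profiles has a UE and UIR allocation.

Let $c_i^t(X)=|\{o\in X:s_i(o)\ge t\}|$. Say that a bundle $X$ \emph{dominates} a bundle $Y$ for $i$ if $c_i^t(X)\ge c_i^t(Y)$ for all $t$.

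\begin{lemma}\label{lem:counts}
Let $X$ and $Y$ be bundles for $i$.
\begin{enumerate}
\item[(a)] If $X$ dominates $Y$, then $X\mathrel{R_i}Y$ for every responsive extension. The preference is strict unless all the counts are equal.
\item[(b)] If $c_i^t(X)>c_i^t(Y)$ for some $t$, then $X\mathrel{P_i}Y$ for some responsive extension.
\end{enumerate}
In particular, $\mu$ is UIR if and only if $\mu(i)$ dominates $\omega(i)$ for every $i$.
\end{lemma}

\begin{proof}
(a) List $X\setminus Y$ and $Y\setminus X$ in decreasing order of score. Each entry of the first list scores at least as much as the corresponding entry of the second, and one scores more unless all the counts are equal. Pass from $Y$ to $X$ by swapping these pairs one at a time.

(b) Use the additive utility that values $o$ at $\mathbf 1[s_i(o)\ge t]+\varepsilon s_i(o)$, for small $\varepsilon>0$.
\end{proof}

\section{Unambiguous Efficiency and Individual Rationality}\label{sec:main}

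A marginal preference is \textbf{trichotomous} if $O$ splits into \emph{attractive} objects $A_i$, \emph{bearable} objects $B_i$ and \emph{crummy} objects $C_i$, ranked in this order, such that $i$ is indifferent within $A_i$ and within $B_i$, and $\omega(i)\subseteq A_i\cup B_i$. Some of these sets may be empty, and we allow any ranking within $C_i$.

Fix a trichotomous profile. Write $a_i(\mu)=|\mu(i)\cap A_i|$ and $a(\mu)=(a_i(\mu))_{i\in I}$. By Lemma~\ref{lem:counts}, $\mu$ is UIR if and only if nobody holds a crummy object and $a(\mu)\ge a(\omega)$. Call a UIR allocation $\mu$ \emph{saturated} if no UIR allocation $\nu$ has $a(\nu)\ge a(\mu)$ and $a(\nu)\ne a(\mu)$.

The component-wise individually rational priority (CIRP) mechanism of MW maximizes $a(\mu)$ lexicographically over the UIR allocations, a set that contains $\omega$. Its outcomes are saturated, so the next result contains their Proposition~2.

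\begin{proposition}\label{prop:suff}
At a trichotomous profile, every saturated allocation is UE.
\end{proposition}

The proof uses the following prices. Let $K=|O|+1$.

\begin{lemma}\label{lem:prices}
If $\mu$ is saturated, there are prices $\pi(o)>0$ such that, for all $i\in I$, $o\in\mu(i)$ and $p\in O$,
\[
p\succsim_i o\ \Longrightarrow\ \pi(p)\ge\pi(o),
\qquad\qquad
p\succ_i o\ \Longrightarrow\ \pi(p)\ge K\pi(o).
\]
\end{lemma}

\begin{proof}
Draw an arrow from $o$ to $p$ whenever the holder of $o$ finds $p$ at least as good as $o$. Let $D(p)$ be the set of objects from which $p$ can be reached, including $p$, and put $\pi(p)=K^{|D(p)|}$. An arrow from $o$ to $p$ gives $D(o)\subseteq D(p)$, which proves the first implication.

If $p\succ_i o$, then $p\notin D(o)$, which proves the second. Indeed, otherwise the arrow from $o$ to $p$ lies on a simple cycle. Replacing each object on the cycle by its successor gives a UIR allocation in which $a_i$ is larger and no $a_j$ is smaller.
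\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:suff}]
Let $\mu$ be saturated, and suppose that $\nu$ improves on $\mu$ for some responsive extensions. We compare the cost of $\nu(i)$ with that of $\mu(i)$.

If $a_i(\nu)\le a_i(\mu)$, then $\mu(i)$ dominates $\nu(i)$, because it contains no crummy object. By Lemma~\ref{lem:counts}(a), the two bundles have the same counts and $i$ is indifferent between them. Pairing objects of equal score shows that $\nu(i)$ costs at least as much as $\mu(i)$.

If $a_i(\nu)>a_i(\mu)$, pair each attractive object in $\mu(i)$ with its own attractive object in $\nu(i)$, which costs at least as much. An attractive object of $\nu(i)$ is left over, and it costs more than all the bearable objects in $\mu(i)$ together. So $\nu(i)$ costs strictly more than $\mu(i)$.

Some agent strictly prefers $\nu$, so the second case occurs. Summing over the agents shows that $O$ costs more than itself, a contradiction.
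\end{proof}

We turn to the converse. Given non-empty sets $\mathcal E$ and $\mathcal N$ of integers, the domain $\mathcal S^{(\mathcal E,\mathcal N)}$ consists of the profiles in which each agent's ranking can be represented with scores from $\mathcal E$ for her endowed objects and scores from $\mathcal N$ for all others. To avoid trivialities, let $\mathcal E\cup\mathcal N$ contain at least two scores. Write $\sigma_1>\sigma_2$ for the two highest and $\ell$ for the lowest. As in MW, we require that these exist and that $\sigma_1,\ell\in\mathcal N$.

\begin{theorem}\label{thm:main}
Suppose that agents $1$ and $2$ are endowed with at least four objects each, and agent $3$ with at least three. Then $\mathcal S^{(\mathcal E,\mathcal N)}$ admits a UE and UIR mechanism if and only if $\mathcal E\subseteq\{\sigma_1,\sigma_2\}$ or $\mathcal E=\{\ell\}$.
\end{theorem}

MW's Theorem~1 asserts that $\mathcal E\subseteq\{\sigma_1,\sigma_2\}$ is necessary when three agents have at least four objects each. Their proof lets an agent rule out another's object by scoring it $\ell$, and so presumes that $\ell\notin\mathcal E$. In that case the alternative $\mathcal E=\{\ell\}$ cannot arise, and the proof below is complete on its own. Their stated assumptions also permit $\ell\in\mathcal E$. Appendix~\ref{app} covers that case: their conclusion survives, except when $\mathcal E=\{\ell\}$ and $\ell<\sigma_2$.

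\begin{proof}[Proof of Theorem~\ref{thm:main} when $\ell\notin\mathcal E$]
If $\mathcal E\subseteq\{\sigma_1,\sigma_2\}$, every profile is trichotomous and Proposition~\ref{prop:suff} applies. Otherwise there is $e\in\mathcal E$ with $\ell<e<\sigma_2$. We construct a profile at which no UIR allocation is UE.

For $i=1,2$, choose a three-element set $X_i\subseteq\omega(i)$ and an object $q_i\in\omega(i)\setminus X_i$. Choose $Z=\{z_1,z_2,z_3\}\subseteq\omega(3)$, and call all remaining objects \emph{spare}. Let $(M_1,M_2)$ be $(X_1,X_2)$ if $\sigma_2\in\mathcal E$, and $(X_2,X_1)$ if not, in which case $\sigma_2\in\mathcal N$. Either way, the following scores are admissible:
\[
\begin{array}{c|ccc}
\text{Score}&\text{Agent }1&\text{Agent }2&\text{Agent }3\\\hline
\sigma_1&Z&Z&M_1\cup M_2\\
\sigma_2&M_1&M_2&
\end{array}
\]
Apart from these entries, every agent gives $e$ to her endowed objects and $\ell$ to all others.

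Let $\mu$ be UIR. Nobody is endowed with an object that she scores $\ell$, so nobody receives one. Hence
\begin{equation}\tag{$*$}\label{eq:star}
\text{spare objects stay with their owners, and agents $1$ and $2$ hold one each of $q_1,q_2$.}
\end{equation}
One of these two agents holds at most one object of $Z$. By symmetry, let it be agent $2$. Let $\nu$ leave the spare objects with their owners and assign the rest as follows:
\[
1:\ M_1\cup\{z_1\},\qquad\quad 2:\ \{z_2,z_3,q_1,q_2\},\qquad\quad 3:\ M_2.
\]
Compare $\nu$ with $\mu$, ignoring the spare objects.
\begin{itemize}
\item Agent $1$ has four objects scoring at least $\sigma_2$, where she had at most three.
\item Agent $2$ has two objects scoring $\sigma_1$, where she had at most one.
\item Agent $3$ has only objects with the highest score, and nobody else is affected.
\end{itemize}
By Lemma~\ref{lem:counts}, there are responsive extensions for which $\nu$ improves on $\mu$. So $\mu$ is not UE.
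\end{proof}

\section{Incentives}\label{sec:incentives}

To improve incentives on the trichotomous domain, MW ask an agent for her bearable objects only once she can no longer gain attractive ones. The prices of Lemma~\ref{lem:prices} give a short proof that this procedure terminates with a UE and UIR allocation, which is their Theorem~5.

Fix a trichotomous profile $(A,B)$. For $J\subseteq I$, let $\underline B^J$ and $\overline B^J$ agree with $B$ on $J$. For $i\notin J$, let $\underline B^J_i=\omega(i)\setminus A_i$ and $\overline B^J_i=O\setminus A_i$. Write $\mathcal M(B',\mu)$ for the set of allocations $\nu$ that are UIR at $(A,B')$ and have $a(\nu)\ge a(\mu)$. \emph{Gradual revelation} proceeds as follows.
\begin{description}
\item[Round $0$:] Let $\mu^0=\omega$ and $I^0=\emptyset$.
\item[Round $r\ge1$:] Put $J=I^{r-1}$. Let $\mu^r$ maximize $a$ lexicographically on $\mathcal M(\underline B^J,\mu^{r-1})$. Let $I^r$ be the set of agents $i$ for whom $a_i$ is constant on $\mathcal M(\overline B^J,\mu^r)$. If $I^r=I$, stop and select a lexicographic maximizer of $a$ on $\mathcal M(B,\mu^r)$.
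\end{description}

\begin{theorem}
Gradual revelation stops within $n$ rounds and selects a UE and UIR allocation.
\end{theorem}

\begin{proof}
The selected allocation is saturated at $(A,B)$, so by Proposition~\ref{prop:suff} we need only prove termination. By induction, $I^{r-1}\subseteq I^r$. Indeed, as $J$ grows, $\underline B^J$ grows, so the previous allocation stays feasible. Meanwhile $\overline B^J$ shrinks and $a(\mu^r)$ does not fall, so the sets $\mathcal M(\overline B^J,\mu^r)$ shrink.

It remains to find a member of $I^r$ outside $J=I^{r-1}\neq I$. The allocation $\mu=\mu^r$ is saturated at $(A,\underline B^J)$; take its prices at that profile. An agent outside $J$ who holds only attractive objects belongs to $I^r$, so suppose that there is none. Let $o^*$ be a most expensive bearable object held by an agent outside $J$, say by $i$, and put $T=\{p:\pi(p)>\pi(o^*)\}$. Then $A_i\subseteq T$, and agents outside $J$ hold no bearable object in $T$.

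Given $\nu\in\mathcal M(\overline B^J,\mu)$, choose a permutation $f$ of $O$ that maps each $\mu(j)$ onto $\nu(j)$ and $\mu(j)\cap A_j$ into $A_j$. If $o\in T$, its holder either belongs to $J$ or finds $o$ attractive. In both cases she finds $f(o)$ at least as good at $(A,\underline B^J)$, so $f(o)\in T$. Thus $f(T)=T$, and
\[
a_i(\nu)\le|\nu(i)\cap T|=|\mu(i)\cap T|=a_i(\mu).
\]
Hence $i\in I^r$.
\end{proof}

We do not revisit MW's results on incentives, apart from one caution. Their Theorem~4 states that, under CIRP on the trichotomous domain, it is weakly dominant for $i$ to report $(A_i,\omega(i)\setminus A_i)$. This fails as stated.

\begin{example}
There are four agents, with priority in the order $1,2,3,4$ and with $B_i=\omega(i)$:
\[
\begin{array}{c|cccc}
i&1&2&3&4\\\hline
\omega(i)&u&v&x,y&w\\
A_i&y&w&u,w&v,x
\end{array}
\]
Under truthful reports, $(y,w,\{u,x\},v)$ is UIR. So CIRP gives $y$ to agent $1$ and $w$ to agent $2$, and agent $3$ receives at most one attractive object.

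Now let agent $3$ report $A_3'=\{w,y\}$ and $B_3'=\{u,x\}$. Then $(y,v,\{u,w\},x)$ is UIR, so agent $1$ again receives $y$. Agent $3$ is endowed with a member of $A_3'$, so she must receive $w$. She also receives $u$, which is crummy for agents $2$ and $4$. She thus obtains both of her truly attractive objects.
\hfill$\circ$
\end{example}

The misreport lists a non-endowed object as bearable, so the example does not conflict with the strategy-proofness theorem of \citet{MW21}.

\appendix

\section{Proof of Theorem~\ref{thm:main} when $\ell\in\mathcal E$}\label{app}

If $\mathcal E\subseteq\{\sigma_1,\sigma_2\}$, Proposition~\ref{prop:suff} applies as before. If some $e\in\mathcal E$ satisfies $\ell<e<\sigma_2$, the construction in Section~\ref{sec:main} applies unchanged. We may therefore assume that $\ell<\sigma_2$ and $\mathcal E\subseteq\{\sigma_1,\sigma_2,\ell\}$. In the first two cases below no UE and UIR mechanism exists, and in the third one does.

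\paragraph{Case 1: $\sigma_2\in\mathcal E$.}
Take the profile from Section~\ref{sec:main} with $e=\sigma_2$, but let everyone score $q_1$ and $q_2$ at $\ell$. At a UIR allocation, agents $1$ and $2$ each hold at most one object that they score $\ell$, and the other agents hold none. The objects $q_1$ and $q_2$ fill these two places. So \eqref{eq:star} holds, and the rest of the proof is the same.

\paragraph{Case 2: $\mathcal E=\{\sigma_1,\ell\}$.}
Here $\sigma_2\in\mathcal N$. Choose three objects $z_i,x_i,x_i'\in\omega(i)$ for $i=1,2$, and a three-element set $M\subseteq\omega(3)$. Call the remaining objects spare. Agents $1$ and $2$ give $\sigma_1$ to $z_1,z_2$ and $\sigma_2$ to $M$. Agent $3$ gives $\sigma_1$ to $x_1,x_1',x_2,x_2'$. Each agent gives $\sigma_1$ to her own spare objects, and all other scores are $\ell$.

Each of agents $1$ and $2$ is endowed with all but one of her top-scoring objects. So at a UIR allocation $\mu$, each holds exactly one of $z_1,z_2$ and all her own spare objects. Their four other places cannot all be filled from $M$. Hence one of them, say agent $1$, holds an object that she scores $\ell$.

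Let $\nu$ leave the spare objects with their owners, and give $M$ to agent $1$, $\{z_1,z_2,x_1\}$ to agent $2$, and $\{x_1',x_2,x_2'\}$ to agent $3$. Agent $1$ has more objects scoring at least $\sigma_2$ than at $\mu$, and agent $2$ has more scoring $\sigma_1$. Everyone else has only objects scoring $\sigma_1$. By Lemma~\ref{lem:counts}, $\mu$ is not UE.

\paragraph{Case 3: $\mathcal E=\{\ell\}$.}
Every allocation is UIR. We show that a serial dictatorship that allows for ties, in the spirit of \citet{Sv94}, is UE. Let $\mu$ lexicographically maximize the vector of the agents' total scores, and suppose that $\nu$ improves on it for some responsive extensions.

Let $i$ be the first agent whose counts differ between $\mu$ and $\nu$. There is one, since somebody strictly prefers $\nu$. By Lemma~\ref{lem:counts}(a), $\mu(i)$ does not dominate $\nu(i)$. So some set $U=\{o:s_i(o)\ge t\}$ satisfies $|\nu(i)\cap U|>|\mu(i)\cap U|$.

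Draw an arrow from $o$ to $p$ if $o\in\mu(j)$ for some $j<i$ with $s_j(p)=s_j(o)$. Let $T\supseteq U$ be the set of objects reachable from $U$. Each $j<i$ has the same counts at $\mu$ and $\nu$, so $|\nu(j)\cap T|\ge|\mu(j)\cap T|$. Also $|\nu(i)\cap T|>|\mu(i)\cap U|$. Summing these inequalities, we find that $T$ contains an object $y$ that is neither in $\mu(i)\cap U$ nor in any $\mu(j)$ with $j<i$.

Take a simple path, possibly of length zero, from some $x\in U$ to $y$. Starting from $\mu$, replace each object before $y$ on the path by its successor, and give $x$ to agent $i$. If she holds $y$, then $y\notin U$ and she gives it up. Otherwise $y$ is held by a later agent, to whom she gives any object of $\mu(i)\setminus U$. The total score of $i$ rises and those of the earlier agents do not change. This contradicts the choice of $\mu$. \qed

\end{document}
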